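\documentclass[a4paper,11pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage{babel,amsmath,amssymb,amsthm,titlesec}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage[margin=2.5cm]{geometry}

\titleformat{\section}{\normalfont\bfseries}{\thesection.}{1em}{}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bE}{\bar{\mathrm{E}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SR}{\tau_{\mathrm{SR}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\newtheorem*{theorem}{Main theorem}

\title{Quickest detection of a drift\\ in a fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a fractional Brownian motion which acquires a linear drift at an
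unknown time. For every Hurst parameter $H$ we construct a detection rule
whose expected delay exceeds the smallest possible one by a quantity that
tends to zero as false alarms become rare. This holds in Pollak's minimax
setting and in Shiryaev's Bayesian and generalized Bayesian settings. The
rule weights likelihood ratios by the age of the change, and the weights come
from an optimal stopping problem for a standard Brownian motion. We also find
two terms in the expansion of the minimal delay, and the asymptotics of the
excess delay of the Shiryaev--Roberts rule, which tends to zero if and only
if $H<3/4$.

\smallskip
\textit{Keywords:} quickest detection, disorder problem, fractional Brownian
motion, Shiryaev--Roberts rule, third-order optimality, optimal stopping.

\smallskip
\textit{AMS Subject Classification:} 62L10, 62L15, 60G40, 60G22.
\end{abstract}

\section{Introduction}
A fractional Brownian motion (fBm) is observed continuously, and at an
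unknown time it acquires a linear drift. We want to raise an alarm as soon as
possible after this time, while keeping the mean time to a false alarm above
a given level $T$. For a standard Brownian motion (sBm) this is Shiryaev's
disorder problem \cite{S63}, whose generalized Bayesian version is solved
exactly by the Shiryaev--Roberts (SR) rule \cite{S63,FS}. In Pollak's minimax
version the classical benchmark, called third-order optimality, is a rule
whose delay is within $o(1)$ of the minimum as $T\to\infty$ \cite{P85,TPP}.
The aim of this paper is to reach this accuracy for a fBm with an arbitrary
Hurst parameter $H$.

Sequential \emph{testing} for the drift of a fBm can be reduced to a Markov
problem. Muravlev and Zhitlukhin \cite{MZ} did so for Chernoff's test, and
arrived at an optimal stopping problem for a sBm with a nonlinear cost of
time. For \emph{detection} no such reduction is known. The transformation
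which turns a fBm into a sBm turns the linear drift into one that depends on
the time elapsed since the change. One therefore has to keep a separate
likelihood ratio for each possible change time, and the optimal stopping
problem is infinite-dimensional. Muravlev, Shiryaev and Zhitlukhin \cite{MSZ}
recently noted that the classical detection problems for fBm are still open.
They solved numerically a problem in which the delay is replaced by the
probability of stopping near the change.

We show that the reduction can be carried out after all, with an error that
vanishes as $T\to\infty$. Long before an alarm is justified, the observer
knows almost exactly when the change occurred, if it occurred at all. From
then on the problem is a small perturbation of a one-dimensional stopping
problem with a nonlinear cost of time, and the loss from ignoring the
perturbation is quadratic in its size. The resulting rule is not the SR rule,
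and the difference matters: the excess delay of the SR rule tends to zero for
$H<3/4$, to a positive constant for $H=3/4$, and to infinity for $H>3/4$.

The closest earlier result on expected delays is due to Liang, Tartakovsky
and Veeravalli \cite{LTV}. Extending the work of Lai \cite{L98}, they treated
discrete-time models in which the information after the change grows
nonlinearly, and found the minimal delay up to a factor $1+o(1)$. In our
model this accuracy corresponds to the leading term $(\log T)^{1/(2-2H)}$.
Chronopoulou and Fellouris \cite{CF} proved exact optimality properties of
the CUSUM rule for fractional processes, but in their model the post-change
drift of the transformed process does not depend on the change time, which
removes the difficulty described above. Gapeev and Stoev \cite{GS} reduced a
detection problem for Gaussian processes to optimal stopping. Among recent
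works, \cite{WC} develops numerical rules based on path signatures, and
\cite{N26} analyses the SR rule in a discrete-time fractional model.

Several of our tools are borrowed. Rewriting a Bayes risk through the
likelihood ratio of a mixture is a device of Lerche \cite{Le} and Beibel
\cite{Be}. The representation of a payoff by a running maximum is due to Bank
and El Karoui \cite{BE}. The exponential functional in our expansion is known
from the estimation of the location of a cusp \cite{DKKN}.

Section~\ref{setup} states the optimality criteria. In
Section~\ref{reduction} we pass to a sBm and introduce the auxiliary stopping
problem. The detection rule and the main theorem are given in
Section~\ref{main}, and the theorem is proved in Section~\ref{proofs}. Three
supporting arguments are placed in the appendix.

\section{Detection rules and their optimality}
\label{setup}
The observed process is
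\[
Z_t=\mu(t-\theta)^+ + B^H_t,\qquad t\ge0,
\]
where $B^H$ is a fBm, that is, a continuous centered Gaussian process with
$B_0^H=0$ and $\E(B^H_t-B^H_s)^2=|t-s|^{2H}$. The parameters $H\in(0,1)$ and
$\mu>0$ are known, and the change time $\theta$ is not. We write $\P_\theta$
for the law of $Z$, and $\P_\infty$ for its law when there is no change. A
detection rule is a stopping time $\tau$ of the filtration $\F_t$ generated
by $Z$.

Shiryaev's generalized Bayesian delay \cite{S63,FS} and the minimax delays of
Pollak \cite{P85} and Lorden \cite{L71} are
\begin{gather*}
D_S(\tau)=\frac1{\E_\infty\tau}\int_0^\infty\E_\theta(\tau-\theta)^+d\theta,
\qquad
D_P(\tau)=\sup_{\theta}\E_\theta(\tau-\theta\mid\tau>\theta),\\
D_L(\tau)=\sup_\theta\operatorname{ess\,sup}
\E_\theta((\tau-\theta)^+\mid\F_\theta).
\end{gather*}
Since $\P_\theta(\tau>\theta)=\P_\infty(\tau>\theta)$, we have
$D_S\le D_P\le D_L$. Let $V_S(T)$, $V_P(T)$, $V_L(T)$ be the infima of these
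delays over all rules with $T\le\E_\infty\tau<\infty$.

In the Bayesian problem, $\theta$ is exponentially distributed with parameter
$\lambda$ and independent of $B^H$. One minimizes
$D_B(\tau)=\E(\tau-\theta\mid\tau>\theta)$ subject to
$\P(\tau\le\theta)\le\alpha$. We fix $\alpha\in(0,1)$ and consider rare
changes, putting $\lambda=(1-\alpha)/(\alpha T)$. The infimum is denoted by
$V_B(T)$.

The following constants are used throughout:
\[
\nu=\frac12-H,\qquad p=\frac1{2-2H}>\frac12,\qquad
C_H=\Bigl(\Gamma\bigl(\tfrac32-H\bigr)^2\,\Gamma(2H+1)\sin\pi H\Bigr)^{-1/2}.
\]
We choose the unit of time so that $\kappa:=p\mu^2C_H^2/2$ equals $1$. This
loses no generality: by self-similarity, for an arbitrary $\mu$ each value
$V(T)$ becomes $\kappa^{-p}V(\kappa^pT)$. The letters $c,C$ denote positive
constants which depend only on $H$ and $\alpha$ and may change from line to
line.

\section{Reduction to an optimal stopping problem}
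\label{reduction}
As in \cite{MZ,MSZ}, we first transform the noise. By \cite{NVV}, the process
\[
X_t=C_H\int_0^t x^{-\nu}\,d\Bigl(\int_0^x s^\nu(x-s)^\nu dZ_s\Bigr)
\]
is a sBm under $\P_\infty$ and generates the filtration $\F_t$. Hence under
$\P_\theta$ we have $dX_t=g_\theta(t)dt+dB_t$, where $B$ is a sBm,
$g_\theta(t)=0$ for $t\le\theta$, and for $t>\theta$
\[
g_\theta(t)=\mu C_Ht^{-\nu}\frac d{dt}\int_\theta^ts^\nu(t-s)^\nu ds
=g(t-\theta)\,\phi(\theta/t)
\]
with
\[
g(a)=\sqrt{2/p}\;a^\nu\,\ind(a>0),\qquad
\phi(x)=x^{\nu+1}+\frac{2\nu+1}{(1-x)^{\nu}}\int_x^1y^\nu(1-y)^\nu dy.
\]
The function $\phi$ is continuous and positive on $[0,1]$, and
$\phi(x)=1+O(1-x)$. Denote
\[
I(a)=\frac12\int_0^{a^+} g(x)^2dx=(a^+)^{1/p},\qquad f(u)=u^p.
\]
Thus $I(a)$ is the information carried by a late change of age $a$, and
$f(u)$ is the time needed to collect information $u$.

Let $\Q_\theta$ be the law under which $dX_t=g(t-\theta)dt+dB_t$. The
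properties of $\phi$ give
\begin{equation}
c\,g(t-\theta)\le g_\theta(t)\le Cg(t-\theta),\qquad
\int_0^{\theta+a}(g_\theta(t)-g(t-\theta))^2dt\le\frac{Ca^2I(a)}{\theta^2}.
\label{kernel}
\end{equation}
By Pinsker's inequality, the total variation distance on $\F_{\theta+a}$
satisfies
\begin{equation}
\|\P_\theta-\Q_\theta\|_{\theta+a}\le Ca\sqrt{I(a)}/\theta.
\label{TV}
\end{equation}
We also have (see part (a) of the appendix)
\begin{equation}
\int_0^\infty(g_s(t)-g_{s'}(t))^2dt\le\int_\R(g(t-s)-g(t-s'))^2dt
=k_H^2|s-s'|^{2-2H},
\label{L2}
\end{equation}
where $k_H^2=2\Gamma(\frac32-H)^2/(\Gamma(2-2H)\sin\pi H)$.

The density of $\Q_s$ with respect to $\P_\infty$ on $\F_t$ is
$L(s,t)=e^{\ell(s,t)}$, where
\[
\ell(s,t)=\int_0^tg(x-s)\,dX_x-I(t-s).
\]
The density of $\P_s$ is denoted by $L^\circ(s,t)$. Both equal $1$ for
$t\le s$. By \eqref{kernel}, \eqref{L2} and Kolmogorov's criterion, we may
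take them continuous in $(s,t)$.

Suppose for a moment that the only possible change time $\theta$ is known.
Under $\Q_\theta$, in the time scale $v=I(t-\theta)$, the process
$\ell(\theta,t)$ becomes
\[
Y_v=v+\sqrt2\,W_v
\]
with a sBm $W$. A finite stopping time $\sigma$ of $Y$ has delay $f(\sigma)$
and false alarm probability $\E e^{-Y_\sigma}$. This leads to the optimal
stopping problem
\begin{equation}
\inf_{\sigma<\infty}\E\bigl(f(u+\sigma)-f(u)+e^{-y-Y_\sigma}\bigr),
\qquad u\ge1,\ y\in\R.
\label{OS}
\end{equation}
Immediate stopping is optimal here exactly when $y\ge b(u)$, where
\begin{equation}
b(u)=-\log w(u),\qquad
w(u)=\inf_\sigma\frac{\E(f(u+\sigma)-f(u))}{1-\E e^{-Y_\sigma}}.
\label{w}
\end{equation}
The infimum is over finite stopping times for which the denominator is
positive. So $w$ is an index of Gittins type, and it depends only on $H$.

Part (b) of the appendix shows that
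\begin{equation}
|b(u')-b(u)|\le|p-1|\,|\log(u'/u)|,\qquad w(u)=f'(u)(1+O(1/u)),
\label{wprop}
\end{equation}
and that for all $u\ge1$ and $y\in\R$
\begin{equation}
e^{-y}=\E\int_0^\infty f'(u+v)
\exp\Bigl(-\max_{x\le v}\,(y+Y_x-b(u+x))\Bigr)dv.
\label{repr}
\end{equation}
No other property of problem \eqref{OS} will be needed.

\section{The main result}
\label{main}
Put
\[
h=\log T,\qquad m=h^{2p},\qquad n=e^{\sqrt h}.
\]
Our rule is based on the likelihood ratios weighted by the age of the change:
\[
S_t=\int_{t-m}^tw\bigl(1\vee I(t-s)\bigr)L(s,t)\,ds,\qquad t\ge m.
\]
For very early changes $\P_\theta$ is not close to $\Q_\theta$. They are
caught by a crude test, which runs only at integer times up to $2n$:
\[
\tau^0=\min\bigl\{k\le2n: X_k-X_j\ge h^{1/3}\sqrt{k-j}
\text{ for some integer }0\le j<k\bigr\},
\]
where $\min\emptyset=\infty$. For a threshold $A>0$ define
\[
\tau^*=\tau^0\wedge\inf\{t\ge m:S_t\ge A\}.
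\]
We compare it with the SR rule
\[
\SR=\inf\{t\ge0:R_t\ge T\},\qquad R_t=\int_0^tL^\circ(s,t)\,ds.
\]
Finally, with a two-sided fBm $B^{1-H}$ of the complementary index $1-H$, let
\[
\mathcal E_H=\E\log\int_\R
\exp\Bigl(k_HB^{1-H}_s-\tfrac12k_H^2|s|^{2-2H}\Bigr)ds.
\]
The notation $\tilde O(x)$ stands for $O(x(\log h)^C)$.

\begin{theorem}
Let $H\in(0,1)$ and $T\to\infty$.

1) For all large $T$ there is a threshold $A\sim pTh^{p-1}$ such that
$\E_\infty\tau^*=T$ and
\begin{gather}
V_S(T)\le V_P(T)\le D_P(\tau^*)\le V_S(T)+\tilde O(h^{-1-p}),
\label{opt}\\
D_L(\tau^*)\le V_L(T)+O(h^{p-1}).
\label{lorden}
\end{gather}
In the Bayesian problem there is a threshold $A\sim pTh^{p-1}$ such that
$\P(\tau^*\le\theta)=\alpha$, and both $D_B(\tau^*)$ and $V_B(T)$ equal
$V_S(T)+\tilde O(h^{-1-p})$.

2) Each of the values $V_S(T)$, $V_P(T)$, $V_B(T)$ equals
\begin{equation}
h^p+p\,(p-1-\mathcal E_H)\,h^{p-1}+\tilde O(h^{p-2}+h^{-1/2}).
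\label{expansion}
\end{equation}

3) The SR rule satisfies $\E_\infty\SR=T$ and
\begin{equation}
D_S(\SR)-V_S(T)=\bigl(p(p-1)^2+o(1)\bigr)h^{p-2}.
\label{SRloss}
\end{equation}
This difference tends to $0$ if $H<\frac34$, to $2$ if $H=\frac34$, and to
$\infty$ if $H>\frac34$.
\end{theorem}

The error in \eqref{opt} tends to zero for every $H$, although the delay
itself grows as an arbitrarily high power of $\log T$ when $H$ is close to
$1$. The remainder in \eqref{expansion} is always $o(h^{p-1})$, and it is
$o(1)$ for $H<\frac34$. For $H=\frac12$ the integral in $\mathcal E_H$ is
distributed as a sum of reciprocals of two independent standard exponential
variables. Then $\mathcal E_{1/2}$ is $1$ plus Euler's constant, and
\eqref{expansion} is Shiryaev's classical formula \cite{S63,FS}.

The critical value $\frac34$ has a simple explanation. The information $u$
collected by the time of the alarm equals $h$ with fluctuations of order
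$h^{1/2}$. The right threshold $b(u)$ therefore fluctuates by an amount of
order $h^{-1/2}$, while the SR rule keeps it constant. The loss is the square
of this error times the price $f'(h)$ of a unit of information, which has
order $h^{p-2}$.

The function $w$ can be replaced by its approximation $f'$, which gives the
explicit weight $p(1\vee(t-s))^{2H-1}$ in $S_t$. The proof remains valid,
with $\delta$ increased by $C/h$ in the derivation of \eqref{blockw} below.
The error in \eqref{opt} becomes $\tilde O(h^{-1-p}+h^{p-3})$, and this still
tends to zero for $H<\frac56$.

The theorem is asymptotic, and we do not identify an exactly optimal rule for
a fixed $T$. The values of $m$ and $n$ were chosen for convenience in the
proof. For Lorden's criterion, \eqref{lorden} gives a vanishing error only
when $H<\frac12$; the case $H>\frac12$ is left open at that accuracy.

\section{The proof of the theorem}
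\label{proofs}
We first solve a Bayesian problem on a block of length $n$: (i) we localize
the change time, (ii) bound the cost of every rule from below, and (iii)
compute the cost of rules that stop near the boundary $b$. We then return to
the original problem to obtain (iv) the lower bounds, (v) the delay of
$\tau^*$, (vi) the delay of the SR rule, and (vii) the expansion.

A quantity is called \emph{negligible} if it is $O(h^{-k})$ for every $k$. We
write $\eta$ for any positive non-random negligible quantity, and $\approx$
for equality up to a negligible term. An event holds \emph{with high
probability} (w.h.p.) if its complement has negligible probability. Such a
complement can be ignored in the expectation of any variable whose $L^2$-norm
is at most $h^C$. The estimates are uniform in thresholds $A$ with
\begin{equation}
|\log(A/T)|\le\log^2h.
\label{range}
\end{equation}

\medskip
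(i) Let $\theta$ be uniform on $[0,n]$ and, given $\theta$, let $X$ have the
law $\Q_\theta$. Denote the joint law by $\bar\Q$ and the expectation by
$\bE$. The density of $X$ with respect to $\P_\infty$ is
$\Lambda_t=\frac1n\int_0^nL(s,t)ds$. Put $y_t=\log(n\Lambda_t/A)$ and define
the cost of a stopping time $\tau\le\infty$ by
\[
J(\tau)=\bE[(\tau-\theta)^+\wedge m]+\frac An\P_\infty(\tau\le n+m)
=\bE\bigl[(\tau-\theta)^+\wedge m+e^{-y_\tau}\ind(\tau\le n+m)\bigr].
\]

Extend the noise $B$ to the whole line. Given $\theta$, we have
\[
\ell(\theta,t)=I(t-\theta)+\beta_{I(t-\theta)},\qquad
\ell(s,t)-\ell(\theta,t)=G_t(s)-\tfrac12q_t(s).
\]
Here $\beta/\sqrt2$ is a sBm,
$G_t(s)=\int_{-\infty}^t(g(x-s)-g(x-\theta))dB_x$, and $q_t(s)$ is the
variance of $G_t(s)$. Therefore
\begin{equation}
y_t=I(t-\theta)+\beta_{I(t-\theta)}+\xi_t-\log A,\qquad
\xi_t=\log\int_0^ne^{G_t(s)-q_t(s)/2}ds,
\label{y}
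\end{equation}
and the posterior density of the change time is
$\exp(G_t(s)-q_t(s)/2-\xi_t)$. Set
\[
a_0=f(h/4),\qquad a_1=f(4h),\qquad r=f(\log^3h),\qquad\epsilon=r/h^p.
\]
Note that $\epsilon=\tilde O(h^{-p})=o(h^{-1/2})$. Let $\Omega_0$ be the event
on which
\begin{itemize}
\item[(a)] $m\le\theta\le n-m$;
\item[(b)] $|\beta_u|\le\sqrt h\log h$ for $u\le4h$, and
$|\beta_u-\beta_h|\le h^{1/3}$ for $|u-h|\le h^{3/5}$;
\item[(c)] $\xi_t\le2\sqrt h$ for all $t$;
\item[(d)] $|G_t(s)|\le\frac13q_t(s)+3\log^2h$ for all $t\ge\theta+a_0$ and
$s\in[0,n]$.
\end{itemize}
This event holds w.h.p. For (a) and (b) this is clear. For (c) it follows
because $e^{\xi_t}$ is, given $\theta$, a martingale with mean $n$. For (d)
see part (c) of the appendix. All error terms on $\Omega_0$ below have
non-random bounds.

Let $t\ge\theta+a_0$. Between $s$ and $\theta$ only one of the functions
$g(\cdot-s)$, $g(\cdot-\theta)$ is non-zero, so
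\begin{equation}
q_t(s)\ge2I(|s-\theta|\wedge a_0).
\label{q}
\end{equation}
Also $q_t(s)\le k_H^2$ for $|s-\theta|\le1$. Hence on $\Omega_0$ we have
$|\xi_t|\le C\log^2h$, and the posterior density is at most
$\exp(C\log^2h-\frac13I(|s-\theta|\wedge a_0))$. In particular, the posterior
mass outside $[\theta-r,\theta+r]$ is negligible, and the density is at most
$e^{-ch}$ for $|s-\theta|\ge a_0/2$. As $s$ runs over $[\theta-r,\theta+r]$,
the functions $g(t-s)$ and $w(I(t-s))$ change by a factor $1+O(\epsilon)$.
Thus, on $\Omega_0$, the posterior drift $\hat g_t=\bE(g(t-\theta)\mid\F_t)$
and the statistic $S_t$ satisfy
\begin{align}
\hat g_t&=g(t-\theta)(1+O(\epsilon)),&&a_0\le t-\theta\le m,
\label{ghat}\\
S_t&=Ae^{y_t}w(I(t-\theta))(1+O(\epsilon)),&&a_0\le t-\theta\le a_1.
\label{Sloc}
\end{align}
From \eqref{y} we also see that on $\Omega_0$
\begin{equation}
y_t<-h/2\ \text{ for }t\le\theta+a_0,\qquad y_{\theta+a_1}>2h.
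\label{ends}
\end{equation}

\medskip
(ii) By the innovation representation (Chapter~7 in \cite{LS}),
$dy_t=\frac12\hat g_t^2dt+\hat g_td\bar B_t$, where $\bar B$ is a sBm with
respect to $\F_t$ and $\bar\Q$. We have $\hat g_t>0$ for $t>0$. Also
$y_t\to\infty$ a.s., since the law of $X$ is singular to $\P_\infty$; hence
$\int_0^\infty\hat g_t^2dt=\infty$.

The process $y$ starts at $-h+o(h)$. Let $\rho$ be the first time it reaches
$-h/2$, let $\hat\theta$ be the posterior median at time $\rho$, and let $u_0$
be the point of $[h/4,h]$ nearest to $I(\rho-\hat\theta)$. Introduce the
observable clock
\[
u(t)=u_0+\frac12\int_\rho^t\hat g_x^2\,dx,\qquad t\ge\rho,
\]
with inverse $t(u)$. Given $\F_\rho$, the process $Y_u=y_{t(u)}$, $u\ge u_0$,
is exactly a Brownian motion with drift $1$ and variance $2$ in the
filtration $\HH_u=\F_{t(u)}$, now started at $-h/2$. So the block problem
differs from \eqref{OS} in the price of a unit of clock time, which is
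$t'(u)=2/\hat g^2_{t(u)}$ in place of $f'(u)$.

On $\Omega_0$ we have $I(\rho-\theta)\sim h/2$ and $|\hat\theta-\theta|\le r$.
Since $f$ is the inverse of $I$, relation \eqref{ghat} gives
\begin{equation}
u(t)=I(t-\theta)(1+O(\epsilon)),\qquad
\Bigl|\log\frac{t'(u)}{f'(u)}\Bigr|\le\delta_0:=C\epsilon
\label{clock}
\end{equation}
for $\rho\le t\le\theta+m$ and $u=u(t)$. Let $\chi_u$ be the point of
$[e^{-\delta_0}f'(u),e^{\delta_0}f'(u)]$ nearest to $t'(u)$.

We record one consequence. Suppose that $t\le\theta+a_1$ and
$|y_t|\le\log^2h$. On $\Omega_0$, formula \eqref{y} and property (b) give
$I(t-\theta)=h-\beta_h+O(h^{1/3})$. Then by \eqref{clock} and \eqref{wprop}
\begin{equation}
u(t)\sim h,\qquad
w(u(t))=f'(h)\Bigl(1-(p-1)\frac{\beta_h}h+o(h^{-1/2})\Bigr).
\label{fluct}
\end{equation}

Let $M_{v,u}=\max_{v\le x\le u}(Y_x-b(x))$ and $M_u=M_{u_0,u}$. By
\eqref{repr} and the strong Markov property, for each finite stopping time
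$\sigma\ge u_0$
\begin{equation}
e^{-Y_\sigma}=\bE\Bigl(\int_\sigma^\infty f'(u)e^{-M_{\sigma,u}}du
\Bigm|\HH_\sigma\Bigr).
\label{repr2}
\end{equation}
Define
\[
\psi_u=\min\bigl(\chi_u,\,f'(u)e^{-M_u}\bigr),\qquad
\Psi=\int_{u_0}^\infty\psi_u\,du.
\]
We have $\psi_u\le f'(u)\min(2,e^{b(u)-Y_u})$, so the $L^2$-norm of $\psi_u$
is at most $e^{-cu}$ for $u\ge4h$. Hence $\Psi=O(h^p)$ both in $L^2$ and
w.h.p. Shrinking $\Omega_0$, we may assume that $\rho-\theta+\Psi\le m$ on
it. We claim that for every stopping time $\tau$
\begin{equation}
J(\tau)\ge U:=\bE[(\rho-\theta+\Psi)\ind_{\Omega_0}].
\label{blocklower}
\end{equation}
If $\tau<\rho$, then $e^{-y_\tau}\ge e^{h/2}\ge m$. If $\tau\ge\rho$, we use
\eqref{repr2} and the inequality $M_{\sigma,u}\le M_u$. This gives
\[
J(\tau)\ge\bE\Bigl[(\tau-\theta)^+\wedge m+m\ind(\tau<\rho,\ \tau\le n+m)
+\ind(\rho\le\tau\le n+m)\int_{u(\tau)}^\infty\psi_u\,du\Bigr].
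\]
Consider the bracket on $\Omega_0$. If $\tau<\rho$ or $\tau>\theta+m$, it is
at least $m$. Otherwise $\tau-\rho=\int_{u_0}^{u(\tau)}\chi_udu$, and
$\chi_u\ge\psi_u$. In all cases the bracket is at least $\rho-\theta+\Psi$,
which proves \eqref{blocklower}.

\medskip
(iii) Let $\sigma_x=\inf\{u\ge u_0:Y_u-b(u)=x\}$ for $|x|\le1$. All
$L^k$-norms of $\sigma_1$ are $O(h)$. By \eqref{wprop}, the function $b$ is
Lipschitz on $[h/4,\infty)$ with constant $C/h$. So for $x<x'$ the difference
$\sigma_{x'}-\sigma_x$ lies between the passage times through the level
$x'-x$ of Brownian motions with drifts $1\pm C/h$. These times have means
$(x'-x)(1+O(1/h))$, higher moments $O(x'-x)$, and exponential tails. It
follows that $\sigma_1-\sigma_{-1}\le\log^2h$ w.h.p., and that
\begin{equation}
\bE\Bigl(\int_{\sigma_x}^{\sigma_{x'}}f'(u)du\Bigm|\HH_{\sigma_{-1}}\Bigr)
=(x'-x)f'(\sigma_{-1})(1+O(1/h)).
\label{layer}
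\end{equation}

Let $\zeta\ge0$ and $\delta\ge\delta_0$ be numbers tending to zero, and let
$z$ be an $\HH_{\sigma_{-1}}$-measurable variable with $|z|\le\zeta$. We say
that $\sigma$ is \emph{$(z,\delta)$-close} if
\[
\sigma\le\sigma_{z+\delta}\qquad\text{and}\qquad
Y_\sigma-b(\sigma)\ge z-\delta.
\]
Suppose that a stopping time $\tau$ satisfies
$e^{-y_\tau}\ind(\tau\le n+m)\le h^C$, and that w.h.p.\ $\tau\ge\rho$ and
$u(\tau)$ is $(z,\delta)$-close. We will show that
\begin{equation}
J(\tau)=U+\bigl(\tfrac12+o(1)\bigr)\bE[f'(\sigma_{-1})z^2]
+O\bigl(h^{p-1}(\delta^2+\delta\zeta+\zeta^3)\bigr).
\label{regret}
\end{equation}

The stopping time
\[
\sigma=\sigma_{z+\delta}\wedge
\inf\{u\ge u(\tau\vee\rho)\vee\sigma_{-1}:Y_u-b(u)\ge z-\delta\}
\]
is always $(z,\delta)$-close, and it equals $u(\tau)$ w.h.p. By \eqref{ends},
$t(\sigma)\le\theta+a_1$ on $\Omega_0$. Hence, by \eqref{repr2},
\[
J(\tau)-U\approx\bE\Bigl[\int_{u_0}^\sigma\chi_udu+e^{-Y_\sigma}-\Psi\Bigr]
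=\bE\int_{u_0}^\infty\Delta_u\,du,
\]
where
$\Delta_u=\chi_u\ind(u<\sigma)+f'(u)e^{-M_{\sigma,u}}\ind(u\ge\sigma)-\psi_u$.
Compare $\Delta_u$ with
\[
\Delta^0_u=f'(u)\,|M_u|\,\ind(M_u\text{ lies between $0$ and }z).
\]
For $u<\sigma_{z-\delta}$ we have $\Delta_u=(\chi_u-f'(u)e^{-M_u})^+$. For
$u>\sigma_{z+\delta}$ we have $M_{\sigma,u}=M_u$, so
$\Delta_u=(f'(u)e^{-M_u}-\chi_u)^+$. In both cases
\[
|\Delta_u-\Delta_u^0|\le C(\delta+\zeta^2)f'(u)\ind(|M_u|\le\zeta+\delta).
\]
For the remaining $u$, the maxima $M_u$ and (if $u\ge\sigma$) $M_{\sigma,u}$
lie in $[z-\delta,z+\delta]$, so
$|\Delta_u-\Delta^0_u|\le C(\zeta+\delta)f'(u)$. By \eqref{layer}, replacing
$\Delta$ with $\Delta^0$ produces the error term in \eqref{regret}. By
\eqref{layer} again, the conditional expectation of $\int\Delta_u^0du$ is
$f'(\sigma_{-1})(1+O(1/h))\int_0^{|z|}x\,dx$. This proves \eqref{regret}.

We apply \eqref{regret} to two rules. The first is
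$\tau_w=\inf\{t\in[m,n]:S_t\ge A\}$. Put
\[
d=\bE[(\tau_w-\theta)^+\wedge m],\qquad\pi=\P_\infty(\tau_w\le n).
\]
For $t\in[m,n]$ we have $S_t\le h^CAe^{y_t}$. Thus $\tau_w>\rho$, and
$e^{-y_{\tau_w}}\le h^C$ when $\tau_w$ is finite. By \eqref{Sloc},
\eqref{clock} and \eqref{wprop}, on $\Omega_0$
\[
\log(S_t/A)=y_t-b(u(t))+O(\epsilon),\qquad\rho\le t\le\theta+a_1,
\]
so $u(\tau_w)$ is $(0,\delta)$-close with $\delta=C\epsilon$. Moreover,
$A\pi/n=\bE[e^{-y_{\tau_w}}\ind(\tau_w\le n)]$, and on $\Omega_0$ we have
$e^{-y_{\tau_w}}=w(u(\tau_w))(1+O(\delta))$. Now \eqref{regret},
\eqref{fluct} and $\bE\beta_h=0$ give
\begin{equation}
d+\frac{A\pi}n=U+\tilde O(h^{-1-p}),\qquad
\frac{A\pi}n=f'(h)\bigl(1+o(h^{-1/2})\bigr).
\label{blockw}
\end{equation}

The second rule is $\bar\tau=\inf\{t:n\Lambda_t\ge T\}$, the time at which $y$
reaches $\bar y=\log(T/A)$. Put $\bar d=\bE[(\bar\tau-\theta)^+\wedge m]$ and
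assume that
\begin{equation}
A/T=f'(h)\bigl(1+o(h^{-1/2})\bigr).
\label{AT}
\end{equation}
By \eqref{fluct}, on $\Omega_0$ we have
$\bar y-b(u)=-(p-1)\beta_h/h+o(h^{-1/2})$ both at $u=\sigma_{-1}$ and at
$u=u(\bar\tau)$. In particular $u(\bar\tau)>\sigma_{-1}$. Take
\[
\zeta=h^{-1/2}\log^2h,\qquad\delta=\delta_0+Ch^{-1}\log^2h,
\]
and let $z$ be $\bar y-b(\sigma_{-1})$ truncated at $\pm\zeta$. W.h.p.\ we
have $|\bar y-b(u)-z|\le\delta$ on $[\sigma_{-1},\sigma_1]$, and then
$u(\bar\tau)$ is $(z,\delta)$-close. Since $p>\frac12$, we have
$\delta^2+\delta\zeta+\zeta^3=o(1/h)$. Using $\bE\beta_h^2=2h$ in
\eqref{regret}, we get
\begin{equation}
\bar d+A/T=U+\bigl(p(p-1)^2+o(1)\bigr)h^{p-2}.
\label{blockSR}
\end{equation}

\medskip
(iv) We return to the measures $\P_\theta$. The criteria $D_S$ and $D_B$ can
be treated together by taking $\lambda=0$ for the first one. Put
\[
N=\int_0^\infty e^{-\lambda t}\P_\infty(\tau>t)dt,\qquad
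F=\E_\infty e^{-\lambda\tau},\qquad
D=\frac1N\int_0^\infty e^{-\lambda\theta}\E_\theta(\tau-\theta)^+d\theta.
\]
For $\lambda=0$ we have $F=1$ and $D=D_S(\tau)$. In the Bayesian problem
$F=\P(\tau\le\theta)=1-\lambda N$ and $D=D_B(\tau)$. In both cases the
constraint reads $N/F\ge T$, and it implies $N\ge cT$.

Let $\tau$ satisfy the constraint, and let $t\ge\sqrt T$. Given $\F_t$, on the
event $\{\tau>t\}$ the variable $\tau-t$ is a stopping time of
$X_{t+\cdot}-X_t$. For $\theta\in[t,t+n]$, the distance between $\P_\theta$
and $\Q_\theta$ on $\F_{t+n+m}$ is negligible by \eqref{TV}. So
\eqref{blocklower} gives
\[
\frac1n\int_t^{t+n}\E_\theta(\tau-\theta)^+d\theta
+\frac An\P_\infty(t<\tau\le t+n+m)\ge(U-\eta)\P_\infty(\tau>t).
\]
Multiply by $e^{-\lambda t}$ and integrate over $t\ge\sqrt T$:
\[
e^{\lambda(n+m)}\bigl(DN+A(1+m/n)F\bigr)\ge(U-\eta)(N-\sqrt T).
\]
Consequently, for every $A$ in the range \eqref{range} and the corresponding
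$U=U(A)$,
\begin{equation}
\min(V_S(T),V_B(T))\ge U-A/T-\eta.
\label{lower}
\end{equation}

\medskip
(v) Now let $N$ and $F$ correspond to $\tau^*$. Under $\P_\infty$ the process
$S_t$ is stationary, and $S_t$ depends only on the increments of $X$ on
$[t-m,t]$. The probability $\pi$ is negligible by \eqref{blockw}, and
$\P_\infty(\tau^0<\infty)\le4n^2\exp(-h^{2/3}/2)$. Hence
$\P_\infty(\tau^*\le3n)$ is negligible. Independence of increments gives
\begin{align}
\P_\infty(t<\tau^*\le t+n)&\ge\pi\P_\infty(\tau^*>t),&&t\ge0,
\label{haz1}\\
\P_\infty(t+m<\tau^*\le t+n)&\le\pi\P_\infty(\tau^*>t),&&t\ge2n.
\label{haz2}
\end{align}
Integrating against $e^{-\lambda t}$, we find
\begin{equation}
(n-m)(F-\eta)\le\pi N\le ne^{\lambda n}F.
\label{ARL}
\end{equation}

The variable $\max_{m\le x\le t}S_x$ has no atoms, because it is strictly
increasing in $X_t$ when the bridge of $X$ on $[0,t]$ is fixed. By this fact
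and the geometric tail bound that follows from \eqref{haz1}, $N$ and $F$ are
continuous in $A$. Since $n/\pi\sim A/f'(h)$, inequality \eqref{ARL} shows
that the constraint fails at the lower end of the range \eqref{range} and
holds at the upper end. Choose $A$ with $N/F=T$. Then $F$ equals $1$ or
$\alpha$, and \eqref{ARL} gives $T\pi/n\approx1$. By \eqref{blockw}, this $A$
satisfies \eqref{AT}, and
\begin{equation}
d=U-A/T+\tilde O(h^{-1-p}).
\label{d}
\end{equation}

Next we prove that
\begin{equation}
D_P(\tau^*)\le d+\eta.
\label{upper}
\end{equation}
A non-negative drift of $X$ can only increase $S$. So under any $\P_\theta$
the conditional probability of an alarm by time $t+n$, given $\F_t$, is at
least $\pi$. Hence
\begin{equation}
\E_\theta((\tau^*-t)^+\mid\F_t)\le n/\pi\le2T\qquad\text{for all }\theta,t.
\label{residual}
\end{equation}

Let $\theta\le n$ and $j=\lceil\theta\rceil$. For an integer $a\ge1$, the
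variable $(X_{j+a}-X_j)/\sqrt a$ is independent of $\F_\theta$ and normal
with variance $1$. By \eqref{kernel} its mean is at least $c\sqrt{I(a)}$. Thus
$\P_\theta(\tau^0>j+a\mid\F_\theta)\le e^{-cI(a)}$ for
$Ch^{2p/3}\le a\le n-1$. With \eqref{residual} this gives
\begin{equation}
\E_\theta((\tau^*-\theta)^+\mid\F_\theta)\le Ch^{2p/3},\qquad\theta\le n,
\label{early}
\end{equation}
which is less than $d$, since $d\ge a_0/2$.

Let $\theta>n$. Under $\P_\theta$ the variable
$\int_\theta^{\theta+1}\ell(s,\theta+m)ds$ is normal and independent of
$\F_\theta$. With norms taken in $L^2[0,\theta+m]$, we have
$\E_\theta\ell(s,\theta+m)=\frac12\|g_\theta\|^2-
\frac12\|g_\theta-g(\cdot-s)\|^2$. By \eqref{kernel} and \eqref{L2}, the mean
of this variable is therefore at least $cI(m)$, and its variance is at most
$CI(m)$. As $I(m)=h^2$, Jensen's inequality yields
$\P_\theta(S_{\theta+m}<A\mid\F_\theta)\le e^{-ch^2}$. By \eqref{residual},
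\begin{equation}
\E_\theta((\tau^*-\theta-m)^+\mid\F_\theta)\le\eta,\qquad\theta>n.
\label{tail}
\end{equation}

It remains to bound the delay truncated at $m$. Put
$\gamma_\theta=m\wedge\inf\{a\ge0:S_{\theta+a}\ge A\}$. This variable is
independent of $\F_{\theta-m}$, and its law under $\Q_\theta$ is the same for
all $\theta\ge m$. For $\theta\in[m,n-m]$ it equals
$(\tau_w-\theta)^+\wedge m$ unless $\tau_w<\theta$, which has probability at
most $\pi$. So its mean under $\Q_\theta$ is $\approx d$. By \eqref{TV}, for
$\theta>n$
\[
\E_\theta[(\tau^*-\theta)^+\wedge m]\le
\E_\theta[\gamma_\theta\ind(\tau^*>\theta-m)]
\le(d+\eta)\P_\infty(\tau^*>\theta-m).
\]
Finally, $\P_\infty(\tau^*>t)\ge(1-\eta)\P_\infty(\tau^*>t-m)$ for all $t$.
For $t\le3n$ this is clear. For larger $t$ it follows by induction in steps
of length $m$, because by \eqref{haz2}
\[
\P_\infty(t-m<\tau^*\le t)\le\pi\P_\infty(\tau^*>t-2m)
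\le2\pi\P_\infty(\tau^*>t-m).
\]
This proves \eqref{upper}.

Relations \eqref{lower}, \eqref{d} and \eqref{upper} show that
$D_P(\tau^*)\le\min(V_S(T),V_B(T))+\tilde O(h^{-1-p})$ for each of the two
choices of $A$. Since $D_S\le D_P$ and $D_B\le D_P$, we obtain statement 1),
except for \eqref{lorden}. From now on $A$ is the threshold for which
$\E_\infty\tau^*=T$, so that
\begin{equation}
V_S(T)=U-A/T+\tilde O(h^{-1-p}).
\label{VS}
\end{equation}

\medskip
(vi) In this step $\tau=\SR$. The process $R_t-t$ is a continuous
$\P_\infty$-martingale, so $\E_\infty\tau=T$. The argument with Jensen's
inequality that preceded \eqref{tail}, applied to $\log L^\circ$, gives
$\P_\theta(R_{\theta+a}<T\mid\F_\theta)\le e^{-cI(a)}$ for all $\theta\ge0$
and $a\ge Ch^p$. Hence $D_L(\tau)\le Ch^p$. It also follows that delays longer
than $m$, and changes before $2\sqrt T$, contribute negligibly to $D_S(\tau)$:
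\begin{equation}
D_S(\tau)\approx\frac1T\int_{\sqrt T}^\infty\Bigl(\frac1n\int_t^{t+n}
\E_\theta[(\tau-\theta)^+\wedge m]\,d\theta\Bigr)dt.
\label{average}
\end{equation}
Moreover,
\[
\int_0^\infty\E_\infty[R_t\ind(\tau>t)]dt
=\int_0^\infty\!\!\int_0^t\P_s(\tau>t)\,ds\,dt=TD_S(\tau)\le CTh^p.
\]
So $\frac1T\int_0^\infty\P_\infty(\tau>t,\,R_t>n^{1/3})dt$ is negligible.

Fix $t\ge\sqrt T$ and condition on $\F_t$ on the event
$\{\tau>t,\,R_t\le n^{1/3}\}$. Apply the notation of steps (i)--(iii) to
$X_{t+\cdot}-X_t$. Let $\bar\P$ be the uniform mixture of $\P_\theta$ over
$\theta\in[t,t+n]$, with density $\Lambda^\circ$. For $0\le x\le n$,
\[
R_{t+x}=K_x+n\Lambda_x^\circ-(n-x),\qquad K_x=\int_0^tL^\circ(s,t+x)\,ds.
\]
Both $K/\Lambda^\circ$ and $\Lambda/\Lambda^\circ$ are non-negative
$\bar\P$-martingales. The first starts at $R_t$, so w.h.p.\ it stays below
$n^{2/3}$. By \eqref{TV}, the value of the second at time $n$ is negligibly
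far from $1$ in $L^1$. So by Doob's inequality, w.h.p.\ it stays within $\eta$
of $1$ on $[0,n]$. Thus w.h.p.
\[
R_{t+x}=n\Lambda_x(1+O(\eta))+O(n),\qquad0\le x\le n.
\]
By \eqref{TV} we may now replace $\bar\P$ with $\bar\Q$. Then w.h.p.\ both
$\tau-t$ and $\bar\tau$ lie between the times at which $y$ reaches
$\bar y-\eta$ and $\bar y+\eta$. On $\Omega_0$ the distance between these
times is at most $Ch^{p-1}$ times the corresponding passage time of $Y$,
whose mean is $2\eta$. Hence the conditional value of the inner average in
\eqref{average} is $\approx\bar d$, and
\[
D_S(\SR)\approx\bar d.
\]
Together with \eqref{blockSR} and \eqref{VS} this proves \eqref{SRloss},
because $-1-p<p-2$.

\medskip
(vii) We now know that $V_S(T)=\bar d+O(h^{p-2})$, so it is enough to expand
$\bar d$. Work under $\bar\Q$, conditionally on $\theta$. Let $\xi_t^r$ be
defined as $\xi_t$ in \eqref{y}, with the integral taken over
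$[\theta-r,\theta+r]$. By step (i), $\xi_t\approx\xi_t^r$ on $\Omega_0$ for
$t\ge\theta+a_0$. Part (c) of the appendix shows that $\xi_\infty^r$ has
bounded moments, and that
\begin{equation}
\bE\xi^r_\infty\approx\mathcal E_H,\qquad
\sup_{t\ge\theta+a}|\xi_t^r-\xi_\infty^r|=\tilde O(a^{-H})
\quad\text{for }a\ge2r,
\label{xi}
\end{equation}
where the last bound holds w.h.p.\ and in each $L^k$.

Let $\Sigma$ be $I(\bar\tau-\theta)$ truncated to $[h/4,4h]$, so that
$\bar d\approx\bE\Sigma^p$. Put $\xi=\xi^r_{\theta+a_0}$. Since
$pH=p-\frac12$, relations \eqref{y} and \eqref{xi} give w.h.p.
\begin{equation}
\Sigma-h=-\beta_\Sigma-\xi+\tilde O(h^{1/2-p}).
\label{Sigma}
\end{equation}
The variable $\Sigma$ is a bounded stopping time of a filtration in which
$\beta/\sqrt2$ is a sBm. Therefore
\[
\bE\beta_\Sigma=0,\qquad\bE\beta_\Sigma^2=2\bE\Sigma,\qquad
\bE\beta_\Sigma^3=6\bE[\beta_\Sigma(\Sigma-h)]=\tilde O(h).
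\]
To estimate $\bE[\beta_\Sigma\xi]$, write $\xi$ as a telescoping sum of the
$O(\log h)$ differences $\xi^r_{\theta+a}-\xi^r_{\theta+a/2}$ with
$a=2^{-j}a_0\ge4r$, plus one term $\xi^r_{\theta+a}$ with $2r\le a<4r$. In
each term optional stopping lets us replace $\beta_\Sigma$ by $\beta_{I(a)}$.
By \eqref{xi}, a difference then contributes
$\tilde O(\sqrt{I(a)}\,a^{-H})=\tilde O(a^{1-2H})$, and the last term
contributes $\tilde O(1)$. So $\bE[\beta_\Sigma\xi]=\tilde O(1+h^{1-p})$. Now
\eqref{Sigma} yields
\begin{align*}
\bE(\Sigma-h)&=-\mathcal E_H+\tilde O(h^{1/2-p}),&
\bE(\Sigma-h)^2&=2h+\tilde O(1+h^{1-p}),\\
\bE(\Sigma-h)^3&=\tilde O(h),&\bE(\Sigma-h)^4&=\tilde O(h^2).
\end{align*}
Taylor's formula for $\Sigma^p$ at the point $h$ gives \eqref{expansion}.

Only \eqref{lorden} is left. As $V_L\ge V_P$, it suffices to show that
$D_L(\tau^*)\le h^p+O(h^{p-1})$. By \eqref{early}, \eqref{tail} and
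\eqref{TV}, we may take $\theta>n$, truncate the delay at $m$, and work under
$\Q_\theta$. The process $\bar\ell_t=\int_\theta^{\theta+1}\ell(s,t)ds$ is
independent of $\F_\theta$. By \eqref{L2} and Doob's inequality,
$\sup_t|\bar\ell_t-\ell(\theta,t)|$ is bounded in $L^2$. For
$a_0\le t-\theta\le a_1$, Jensen's inequality and \eqref{AT} show that
$S_t\ge A$ as soon as $\bar\ell_t\ge h+C$.

Let $\Sigma'$ be the first $u\in[h/4,4h]$ with
$\bar\ell_{\theta+f(u)}\ge h+C$, or $4h$ if there is none. W.h.p.\ such a $u$
exists and equality holds at it. Optional stopping gives
$\E\Sigma'=h+O(1)$ and $\E(\Sigma'-h)^2=O(h)$. Hence the truncated conditional
delay is at most $\E(\Sigma')^p+\eta=h^p+O(h^{p-1})$, and the theorem is
proved.

\section*{Appendix}
Here we supply the three arguments postponed in Sections~\ref{reduction}
and~\ref{proofs}.

\medskip
(a) Relation \eqref{L2}. The equality is the usual normalization of the
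Mandelbrot--van Ness kernel \cite{MvN} with index $1-H$. For the inequality,
use the representation with index $H$:
\[
B^H_t=\frac1{C_H\Gamma(1+\nu)\Gamma(1-\nu)}
\int_\R\bigl((t-x)_+^{-\nu}-(-x)_+^{-\nu}\bigr)dW_x.
\]
Adding the drift $g(x-s)=\mu C_H(x-s)_+^\nu$, $s\ge0$, to the two-sided sBm
$W$ adds $\mu(t-s)^+$ to the right-hand side. So $\P_s$ is the image of the
law of the drifted sBm under a map that does not depend on $s$. The two
integrals in \eqref{L2} are twice the Kullback--Leibler divergences after and
before this map, and a map cannot increase the divergence.

\medskip
(b) Properties of $w$. For all $v\ge0$ we have
$|\log(f'(u'+v)/f'(u+v))|\le|p-1||\log(u'/u)|$. By \eqref{w}, this gives the
first part of \eqref{wprop} once we know that $0<w<\infty$. Taking for
$\sigma$ the passage time of $Y$ through $1/u$, we get
$w(u)\le f'(u)(1+O(1/u))$. For the lower bound put $k=1/u$. By convexity of
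the exponential,
\[
ke^{-Y_\sigma}+e^{kY_\sigma-k(1+k)\sigma}\ge(1+k)e^{-k\sigma}.
\]
The second term on the left is a stopped positive martingale, so its mean is
at most $1$. Therefore
$1-\E e^{-Y_\sigma}\le(1+k)\E\int_0^\sigma e^{-kv}dv$. Since
$f'(u+v)\ge f'(u)e^{-kv}$, we obtain $w(u)\ge f'(u)/(1+k)$.

Next we check that $\sigma^*=\inf\{v:y+Y_v\ge b(u+v)\}$ is optimal in
\eqref{OS}. This needs an argument, because $e^{-Y}$ is not uniformly
integrable. The time $\sigma^*$ has all moments, and replacing any $\sigma$ by
$\sigma\wedge\sigma^*$ does not increase its cost. For $y<0$, replace the
payoff $e^{-y}$ by its minimum with the cost of waiting until level $0$ is
reached. This does not change the value of the problem, and the new payoff is
continuous and of polynomial growth. The new cost process, stopped at
$\sigma^*$, is continuous and has an integrable supremum, so an optimal
stopping time exists (Theorem~2.2 in \cite{PS}). Hence \eqref{OS} also has an
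optimal time $\hat\sigma$. It can stop only where immediate stopping is
optimal, so $\hat\sigma\ge\sigma^*$. Then $\sigma^*=\hat\sigma\wedge\sigma^*$
is optimal as well.

Both sides of \eqref{repr} are proportional to $e^{-y}$, so let $y=b(u)$. For
$z\ge0$ let $\sigma^z$ be the first time at which $y+Y_v-b(u+v)=z$, and put
\[
\Phi(z)=\E(f(u+\sigma^z)-f(u)),\qquad
\Pi(z)=\E e^{-y-Y_{\sigma^z}}=e^{-z}\E w(u+\sigma^z).
\]
The time $\sigma^z$ is optimal in \eqref{OS} for the starting point $y-z$.
Thus $z$ minimizes the function $\Phi(\cdot)+e^z\Pi(\cdot)$, and for $z<z'$
\[
e^{-z'}(\Phi(z')-\Phi(z))\le\Pi(z)-\Pi(z')\le e^{-z}(\Phi(z')-\Phi(z)).
\]
The part of the right-hand side of \eqref{repr} that corresponds to
$v\in[\sigma^z,\sigma^{z'}]$ lies between the same two bounds. Also
$\Pi(0)=e^{-y}$, and $\Pi(\infty)=0$ because the moments of $\sigma^z$ grow
polynomially in $z$. Summing over a partition of $[0,\infty)$ and letting its
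mesh tend to zero, we get \eqref{repr}.

\medskip
(c) Estimates for the field $G$. Fix $\theta$. By \eqref{L2},
$G_\infty(\theta+\cdot)$ has the law of $k_HB^{1-H}$, and $G_t(s)$ is a
martingale in $t$. For integers $k$ put $s_k=\theta+k$,
$v_k=q_{\theta+a_0}(s_k)$, and
\[
\omega_k=\sup_t\ \sup_{s_k\le s\le s_{k+1}}|G_t(s)-G_t(s_k)|.
\]
Fernique's theorem and Doob's inequality give $\E e^{\omega_k}\le C$. So for
$x>0$ the event $\omega_k>x+v_k/32$ has probability at most
$Ce^{-x-v_k/32}$. The maximal inequality for the martingales
$\exp(\pm G_t(s_k)/4-q_t(s_k)/32)$ gives
\[
\Q_\theta\bigl(|G_t(s_k)|>\tfrac14q_t(s_k)+x
\text{ for some }t\ge\theta+a_0\bigr)\le2e^{-x/4-v_k/32}.
\]
By \eqref{q}, $\sum_{|k|\le n+1}e^{-v_k/32}\le C$. For $s\in[s_k,s_{k+1}]$ we
have $\sqrt{q_t(s_k)}\le\sqrt{q_t(s)}+k_H$. Hence, with probability at least
$1-Ce^{-x/4}$,
\[
|G_t(s)|\le\tfrac9{32}q_t(s_k)+2x\le\tfrac13q_t(s)+2x+C
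\]
for all $t\ge\theta+a_0$ and $s\in[0,n]$. The choice $x=\log^2h$ gives
property (d) in step (i).

For $t=\infty$ the same argument, with $v_k=k_H^2|k|^{2-2H}$, covers all
$s\in\R$. It shows that $\xi^r_\infty$ and
$\log\int_\R e^{G_\infty(s)-q_\infty(s)/2}ds$ have uniformly exponential
tails, and that w.h.p.\ they differ by a negligible amount. So $\mathcal E_H$
is finite, and the first part of \eqref{xi} holds.

For the second part, let $a\ge2r$ and $s,s'\in[\theta-r,\theta+r]$. Since
$g'(x)^2\le Cx^{-1-2H}$,
\[
\int_{\theta+a}^\infty(g(x-s)-g(x-s'))^2dx\le C|s-s'|^2a^{-2H}.
\]
Hence $q_\infty(s)-q_t(s)\le Cr^2a^{-2H}$ for $t\ge\theta+a$. By Dudley's
bound, Gaussian concentration and Doob's inequality, the supremum of
$|G_\infty(s)-G_t(s)|$ over these $s$ and $t$ is sub-Gaussian with scale
$Cra^{-H}$. As $r=\tilde O(1)$, the second part of \eqref{xi} follows.

\end{document}
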